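\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\K}{\mathrm{K}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ep}{\mathrm{Ep}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\EH}{\mathit{EH}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\asr}{\operatorname{asr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ZZ}{\mathbb{Z}}
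\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\fm}[2]{\langle #1,#2\rangle}

\title[Optimal symplectic stability and prestabilization]{Optimal injective
stability for the symplectic group and prestabilization for Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the map $\K_1(\rC_{l-1},R)\to\K_1(\rC_l,R)$, $l\geq3$, is
injective for every commutative ring $R$ of stable rank at most $2l-2$. The
classical bound is $l-2$, and the new one is sharp for every $l$. For stable
rank $2l-1$ we give explicit generators of the kernel. We also give generators
of the stabilization kernel one step below the stable range for the types
$\rD_l$ and $\rE_l$, under a condition on the ordinary stable rank only.
\end{abstract}

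\maketitle

\section{Introduction}

All rings in this paper are commutative and unital. For a reduced irreducible
root system $\Phi_l$ of rank $l\geq 2$ let $\GG(\Phi_l,R)$ be the simply
connected Chevalley group, let $\E(\Phi_l,R)$ be its elementary subgroup, and
put $\K_1(\Phi_l,R)=\GG(\Phi_l,R)/\E(\Phi_l,R)$. We number the simple roots
$\alpha_1,\dots,\alpha_l$ following Bourbaki and write $\Delta_r$ for the
subsystem obtained by deleting $\alpha_r$. Put $j=1$ if $\Phi_l$ is classical
and $j=l$ if $\Phi_l=\rE_l$. We study the kernel of the stabilization map
$$\K_1(\Delta_j,R)\longrightarrow\K_1(\Phi_l,R).$$

By the theorems of Bass, Vaserstein and Stein this map is injective for
$\rA_l$ if $\sr(R)\leq l-1$, and for $\rB_l$, $\rC_l$, $\rD_l$ if
$\sr(R)\leq l-2$; see \cite{V70,St}, and \cite{Vo} for a version covering all
odd unitary groups. A description of the kernel in the first case outside the
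range of injectivity is called a prestabilization theorem. The model is the
following result of van der Kallen. For $n\geq3$ let $\widetilde\E(n,R)$ be the
smallest normal subgroup of $\GL(n,R)$ containing $\E(n,R)$ and all matrices
$(1+xy)(1+yx)^{-1}$ with $x\in\M(n,R)$, $y=\diag(\xi,1,\dots,1)$ and $1+xy$
invertible.

\begin{thm}[{\cite{Ka}, see also \cite[Th.~1.1]{Si}}]\label{vdK}
If $n\geq3$ and $\sr(R)\leq n$, then
$\GL(n,R)\cap\E(n+1,R)=\widetilde\E(n,R)$.
\end{thm}

For several other types Sinchuk reduced the problem to a smaller root system.
Put $i=l$ for $\rB_l,\rC_l$ and $i=1$ for $\rE_l$.

\begin{thm}[{\cite[Th.~1.2]{Si}}]\label{old}
The natural map
\begin{equation}\label{kermap}
\Ker\bigl(\K_1(\Delta_i\cap\Delta_j,R)\to\K_1(\Delta_i,R)\bigr)\to
\Ker\bigl(\K_1(\Delta_j,R)\to\K_1(\Phi_l,R)\bigr)
\end{equation}
is surjective for $\Phi_l=\rB_l,\rC_l$, $l\geq3$, if $\sr(R)\leq l-1$, and for
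$\Phi_l=\rE_l$ if the absolute stable rank satisfies $\asr(R)\leq l-2$.
\end{thm}

The factorizations behind this theorem were extended to the relative case in
\cite{SS}, with the same bounds and with $\rE_8$ excluded. For
$\rD_5\subset\rE_6$, surjective stability was improved in \cite{Gv}.

For the symplectic group much better bounds are known under regularity
assumptions. Basu and Rao \cite[Th.~2]{BR} proved injectivity for
$2l-2\geq d+1$ when $R$ is a geometrically regular ring of stable dimension $d$
containing a field; see also \cite{CR}. Banerjee and Chakraborty
\cite[Th.~1.1(1)]{BC} recently obtained this bound for the relative group of a
pair $(R,I)$. They assume that $R$ is a smooth affine algebra of odd dimension
$d\geq5$ over an infinite field of characteristic $\neq2$ and that $R/I$ is
regular. For smooth algebras over special fields the bound can be lowered by
one or two more \cite{Gu,BC}; we do not treat these refinements. The arguments
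in these papers join an element of the kernel to the identity by a polynomial
path, and regularity is needed to conclude that the path is elementary.

We remove all regularity assumptions, and then go one step further and compute
the kernel. We also compute the kernel for $\rD_l$, a case left open in
\cite[\S4]{Si}, and for $\rE_l$. Two families of elements are needed for the
statement.

Let $x,y$ be vectors of the standard symplectic module $R^{2n}$ and let
$\delta=\fm xy$. Let $X=(x,y)\colon R^2\to R^{2n}$, and let
$X^*\colon v\mapsto(-\fm yv,\fm xv)^t$ be its adjoint. For $A\in\M(2,R)$ such
that $\tr A+\delta\det A=0$ the matrix
$$\rho(x,y;A)=1+XAX^*$$
is symplectic. Let $\widetilde\Ep(2n,R)$ be the group generated by
$\Ep(2n,R)=\E(\rC_n,R)$ and all products
$$\rho(x,y;A)\,\rho(x',y';A)^{-1},\qquad \fm xy=\fm{x'}{y'}=\delta,\quad
\tr A+\delta\det A=0.$$

Next, realize $\GG(\rD_n,R)=\Spin(2n,R)$ in the Clifford algebra of the split
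quadratic form $q$ on $R^{2n}$. Let $\Rf(n,R)$ be the subgroup generated by the
products $\mu\mu'$ of vectors with $q(\mu)=q(\mu')=1$. Such an element acts on
$R^{2n}$ as a product of two reflections. We write
$\theta\colon\SL(n,R)\to\Spin(2n,R)$ for the map induced by
$\rA_{n-1}\subset\rD_n$. For $\Phi_l=\rE_l$ we regard $\Rf(l-2,R)$ as a subgroup
of $\GG(\Delta_l,R)$ through $\Delta_1\cap\Delta_l=\rD_{l-2}$.

\begin{thm}\label{main}
Let $R$ be a commutative ring.
\begin{enumerate}
\item If $l\geq3$ and $\sr(R)\leq 2l-2$, then
$\K_1(\rC_{l-1},R)\to\K_1(\rC_l,R)$ is injective.
\item If $l\geq3$ and $\sr(R)\leq 2l-1$, then
$$\Sp(2l-2,R)\cap\Ep(2l,R)=\widetilde\Ep(2l-2,R).$$
\item If $l\geq4$ and $\sr(R)\leq l-1$, then
$$\GG(\rD_{l-1},R)\cap\E(\rD_l,R)=
\theta(\widetilde\E(l-1,R))\cdot\Rf(l-1,R)\cdot\E(\rD_{l-1},R).$$
\item If $l=6,7,8$ and $\sr(R)\leq l-2$, then
$$\GG(\Delta_l,R)\cap\E(\rE_l,R)=\Rf(l-2,R)\cdot\E(\Delta_l,R).$$
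\end{enumerate}
\end{thm}

The bound in (1) is sharp for every $l$ (Proposition~\ref{sharp}). In terms of
Theorem~\ref{old}, the range doubles for $\rC_l$, and for $\rE_l$ the absolute
stable rank is replaced by $\sr(R)\leq\asr(R)$. We leave the case $\rB_l$
unchanged; Proposition~\ref{sharp} shows that its range cannot be enlarged for
$l\neq3,7$.

\begin{cor}
The map \eqref{kermap} is surjective for $\rC_l$, $l\geq 3$, if
$\sr(R)\leq2l-2$, and for $\rE_l$ if $\sr(R)\leq l-2$.
\end{cor}
\begin{proof}
For $\rC_l$ the target is trivial. For $\rE_l$ use the inclusion
$\Rf(l-2,R)\subseteq\E(\rD_{l-1},R)$ of Lemma~\ref{refl}.
\end{proof}

Since (1) holds for singular rings, it passes to arbitrary ideals. The next
statement contains \cite[Th.~1.1(1)]{BC}. As usual, $\Ep(2n,R,I)$ is the normal
closure in $\Ep(2n,R)$ of the root unipotents of level $I$.

\begin{cor}
If $n\geq2$ and $\sr(R)\leq2n$, then for every ideal $I$ of $R$
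$$\Sp(2n,R)\cap\Ep(2n+2,R,I)=\Ep(2n,R,I).$$
\end{cor}
\begin{proof}
We first check that the double $D=R\times_{R/I}R$ has $\sr(D)\leq\sr(R)$. Let
$(v,z)$ be a unimodular column over $D$, with $z\in D$ and $v$ of height at
least $\sr(R)$. Denote its projections by $(v',z')$ and $(v'',z'')$. Adding
diagonal multiples of $z$ to the entries of $v$, we make $v''$ unimodular. Then
$pv'+\eta=1$ for some row $p$ and some $\eta\in I$, so $(v',\eta z')$ is
unimodular. Choose $c$ with $v'+c\eta z'$ unimodular. Both projections of
$v+(c\eta,0)z$ are unimodular, hence so is this column.

If $g$ belongs to the left-hand side, then $(g,1)$ lies in
$\Sp(2n,D)\cap\Ep(2n+2,D)=\Ep(2n,D)$. Write it as a product of root unipotents
with parameters in $I\times0$ or in the diagonal. The product of the diagonal
factors is $1$, so $g\in\Ep(2n,R,I)$.
\end{proof}

Part (4) gives early injective stability for the exceptional groups.

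\begin{cor}
Let $l=6,7,8$. The map $\K_1(\Delta_l,R)\to\K_1(\rE_l,R)$ is injective if
$\sr(R)\leq l-2$ and $\E(l-2,R)$ is transitive on unimodular columns of height
$l-2$. In particular, it is injective for all finitely generated $\ZZ$-algebras
of Krull dimension at most $l-3$.
\end{cor}
\begin{proof}
The first claim follows from Lemma~\ref{refl}. For a finitely generated
$\ZZ$-algebra of dimension at most $d$, where $d\geq2$, one has
$\sr(R)\leq d+1$, and $\E(d+1,R)$ is transitive on unimodular columns by
\cite[\S18]{VS}.
\end{proof}

The proof of (1) and (2) starts from the fact that the linear and the
symplectic elementary groups have the same orbit through $e_1$, due to
Vaserstein \cite[\S5]{VS} and extended to other orbits in \cite{CR}. We lift it
to an action of the \emph{linear} Steinberg group on a set of cosets in the
symplectic group. As in \cite{RK,BR}, we use homotopy invariance of $\K_1$.
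However, we apply it only to generic elements over smooth $\ZZ$-algebras, where
it is a theorem of Stavrova \cite{Sta}, and never to $R$ itself. For the method
of generic elements see \cite{Ste}. The proof of (3) and (4) modifies the
factorization argument of \cite{St,Si} by using two branches of the Dynkin
diagram at once.

\section{Principal notation}

For subsets $H_1,\dots,H_k$ of a group, $H_1\cdots H_k$ is the set of products
$h_1\cdots h_k$ with $h_r\in H_r$. Vectors are columns and covectors are rows.
The standard basis is $e_r$, and the dual basis is $e_r^*$.

\subsection{Chevalley groups and Steinberg groups}
We write $t_\alpha(\xi)$ for the elementary root unipotents. The subgroups of
$\E(\Phi_l,R)$ generated by those with $\alpha>0$ and with $\alpha<0$ are $U$
and $U^-$. If $\Psi$ is spanned by a set of simple roots, then $U_\Psi$ and
$U^-_\Psi$ are defined in the same way using only the roots outside $\Psi$.
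Both are normalized by $\GG(\Psi,R)$. Consequently
\begin{equation}\label{levi}
U\cdot U^-=U_\Psi\cdot U_\Psi^-\cdot(U\cap\E(\Psi,R))\cdot(U^-\cap\E(\Psi,R)).
\end{equation}
Put
$$H=\GG(\Delta_j,R)\ltimes U_{\Delta_j},\qquad
\EH=\E(\Delta_j,R)\ltimes U_{\Delta_j}.$$
In all cases of Theorem~\ref{main} the system $\Delta_j$ is irreducible of rank
at least $2$. By Taddei's normality theorem \cite{Ta}, $\EH$ is normal in $H$,
and $H/\EH=\K_1(\Delta_j,R)$. The class of $h\in H$ is denoted by $[h]$. Note
that $U\subseteq\EH$ and $U^-\cap H\subseteq\E(\Delta_j,R)$.

The linear Steinberg group $\St(m,R)$ has generators $x_{rs}(\xi)$, $r\neq s$.
It acts on $R^m$ through the transvections $t_{rs}(\xi)=1+\xi e_re_s^*$.

We need the following special case of a theorem of Stavrova.

\begin{thm}[{\cite[Th.~1.5]{Sta}}]\label{hi}
Let $B$ be a smooth $\ZZ$-algebra and $n\geq2$. Then the natural map
$\K_1(\rC_n,B)\to\K_1(\rC_n,B[\xi_1,\dots,\xi_k])$ is bijective.
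\end{thm}

\subsection{Representations}\label{reps}
For $\Phi_l=\rC_l$ we use the module $V=R^{2l}$ with basis
$e_{\pm1},\dots,e_{\pm l}$ and the standard alternating form, so that
$\fm{e_r}{e_{-r}}=1$ for $r>0$. Put
$$e=e_1,\qquad f=e_{-1},\qquad V'=\langle e,f\rangle^\perp,\qquad W=V'\oplus Rf.$$
The vector $ze+v$ with $v\in W$ is written $(z,v)$. The group $H$ is the
stabilizer of $e$, and $[h]$ is the class of the diagonal block of $h$
corresponding to $V'$.

For $u,y\in V$ with $\fm uy=0$ and $\beta\in R$, the Eichler transformation
$$T(u,y,\beta)\colon v\mapsto v+\fm uv y+\fm yv u+\beta\fm uv u$$
is symplectic, with inverse $T(u,-y,-\beta)$. Suppose that a row
$p=\fm u{\cdot}$ satisfies $pv=pv'=1$. Then
\begin{equation}\label{Tp}
T_p(v,v')=T(u,\,v'-v,\,-\fm{v'}v)
\end{equation}
sends $v$ to $v'$, and it is the identity if $v=v'$.

In the definition of $\rho$ we have $X^*X=\delta$. The symplectic adjoint of
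$A\in\M(2,R)$ is its adjugate matrix. Hence
$\rho^*\rho=1+(\tr A+\delta\det A)XX^*=1$, as claimed in the introduction.

For $\rD_n$ we use the form $q(v)=\sum_{r>0}v_rv_{-r}$. In the Clifford algebra
$v^2=q(v)$, and $\Spin(2n,R)$ acts on vectors by $g(v)=gvg^{-1}$. The root
subgroup of $\varepsilon_r+\varepsilon_s$, where $r\neq\pm s$ and
$\varepsilon_{-r}=-\varepsilon_r$, consists of the elements $1+\xi e_re_s$. We
view a vector as a pair $(u,p)$ of a column and a row of size $n$. Then
$q(u,p)=pu$, and $\theta(g)$ acts by $(u,p)\mapsto(gu,pg^{-1})$.

The vector $\nu_n=e_n+e_{-n}$ has square $1$. Conjugation by it interchanges
$e_n$ with $e_{-n}$ and changes the sign of the other basis vectors. In
particular, it permutes the root subgroups.

\begin{lemma}\label{refl}
Let $n\geq3$. Then $\Rf(n,R)\subseteq\E(\rD_{n+1},R)$. If $\E(n,R)$ is
transitive on unimodular columns, then $\Rf(n,R)\subseteq\E(\rD_n,R)$.
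\end{lemma}
\begin{proof}
Let $\mu=(u,p)\in R^{2m}$ satisfy $pu=1$ and $u\in\E(m,R)e_m$. An elementary
matrix takes $u$ to $e_m$. After that the transvections $t_{mr}(\xi)$, which fix
$e_m$, take $p$ to $e_m^*$. So $\mu=a\nu_ma^{-1}$ with $a\in\theta(\E(m,R))$,
and $\nu_m\mu=(\nu_ma\nu_m)a^{-1}\in\E(\rD_m,R)$. For two such vectors
$\mu\mu'=(\nu_m\mu)^{-1}(\nu_m\mu')$ is elementary. The second claim is the case
$m=n$. For the first take $m=n+1$ and recall that a unimodular column with a
zero entry lies in $\E(m,R)e_m$.
\end{proof}

\subsection{Stability conditions and generic rings}
A column $w$ is \emph{unimodular} if $pw=1$ for some row $p$. The inequality
$\sr(R)\leq k$ means the following: for every $m\geq k$ and every unimodular
column $(z,v)$ with $z\in R$, $v\in R^m$, there is $c\in R^m$ such that $v+zc$
is unimodular.

Let $P$ be a polynomial ring over $\ZZ$ in finitely many variables, and let
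$w^{(1)},\dots,w^{(k)}$ be columns over $P$. Adjoin to $P$ the entries of rows
$p^{(1)},\dots,p^{(k)}$, subject to the relations $p^{(r)}w^{(r)}=1$. We call
the result a \emph{generic ring}. It is smooth over $\ZZ$. Indeed, its spectrum
is covered by the open sets on which one entry of each $w^{(r)}$ is invertible,
and each of these is an affine space over an open subset of
$\operatorname{Spec}P$. Any finite collection of elements of $R$, subject only
to the condition that certain columns are unimodular, is a specialization of
the corresponding collection over a generic ring.

\section{Proof of the main results}

In \S\S\ref{ssAction}--\ref{ssLoops} we have $\Phi_l=\rC_l$, $l\geq3$. We write
$G$ for the group scheme $\Sp(2l,-)$ and put $K(R)=\K_1(\rC_{l-1},R)$.

\subsection{An action of the linear Steinberg group}\label{ssAction}
Consider the set
$$\Omega(R)=G(R)/\EH(R)$$
with the base point $o=\EH(R)$. It is functorial in $R$. We say that the point
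$go$ \emph{lies over} the vector $ge$. The group $K(R)$ acts freely on
$\Omega(R)$ from the right by $(go)[h]=gho$. Two points lie over the same vector
if and only if they belong to the same $K(R)$-orbit.

\begin{lemma}[Rigidity]\label{rigid}
Let $B$ be a smooth $\ZZ$-algebra and let $\xi$ be a finite set of variables.
If two points of $\Omega(B[\xi])$ lie over the same vector and coincide at
$\xi=0$, then they are equal.
\end{lemma}
\begin{proof}
They differ by an element of $K(B[\xi])$ which becomes trivial at $\xi=0$. This
element is trivial by Theorem~\ref{hi}.
\end{proof}

We say that an identity in $\Omega(R)$ holds \emph{by rigidity over $B$ in
$\xi$} if it is the image, under a homomorphism $B[\xi]\to R$, of an identity
given by Lemma~\ref{rigid}. This imposes no condition on $R$. The ring $B$ will
be $\ZZ[G]$, $\ZZ[G\times H]$ or a generic ring. All of these are smooth.

\begin{prop}\label{action}
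For every ring $R$ there is a left action of $\St(2l,R)$ on $\Omega(R)$,
natural in $R$, with the following properties.
\begin{enumerate}
\item It covers the linear action on $V$ and commutes with the action of $K(R)$.
\item For every $g\in\Ep(2l,R)$, some preimage of $g$ in $\St(2l,R)$ acts as
left multiplication by $g$.
\end{enumerate}
\end{prop}
\begin{proof}
For each pair of indices $r\neq s$ fix a third index $k$. Given $g\in G(R)$ and
$\xi\in R$, put $v=ge$ and $p=e_1^*g^{-1}$, so that $pv=1$. Define
\begin{align*}
p'&=p+v_se_k^*-v_ke_s^*, & v'&=v+\xi\bigl((p_k+v_s)e_r-p_re_k\bigr),\\
p''&=p-\xi p_re_s^*, & v''&=v+\xi v_se_r=t_{rs}(\xi)v.
\end{align*}
Direct substitution gives $p'v=p'v'=p''v'=p''v''=1$. Using \eqref{Tp}, put
$$F_{rs}(g,\xi)=T_{p''}(v',v'')\,T_{p'}(v,v')\,go\in\Omega(R).$$
This point lies over $t_{rs}(\xi)v$, it is natural in $R$, and
$F_{rs}(g,0)=go$.

For $h\in H$ we have $F_{rs}(gh,\xi)=F_{rs}(g,\xi)[h]$ by rigidity over
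$\ZZ[G\times H]$ in $\xi$. Hence $x_{rs}(\xi)\cdot go=F_{rs}(g,\xi)$ is a
well-defined operator on $\Omega(R)$ which commutes with $K(R)$.

Apply the two sides of a Steinberg relation with parameters $\xi,\zeta$ to $go$.
The results lie over the same vector, because the transvections satisfy the
relation, and both equal $go$ at $\xi=\zeta=0$. So the relation holds by
rigidity over $\ZZ[G]$ in $\xi,\zeta$. We obtain an action satisfying (1).

A symplectic root unipotent $t_\alpha(\xi)$ is a product of one or two
transvections $t_{rs}(\pm\xi)$. The corresponding product of the
$x_{rs}(\pm\xi)$ sends $go$ to $t_\alpha(\xi)go$, by rigidity over $\ZZ[G]$ in
$\xi$. This proves (2).
\end{proof}

For $b\in W^*$ and $c\in W$ put $u^+(b)=\prod_{r\neq1}x_{1r}(b_r)$ and
$u^-(c)=\prod_{r\neq1}x_{r1}(c_r)$. These elements of $\St(2l,R)$ are additive
in $b$ and $c$, and they act on $V$ by
$$u^+(b)(z,v)=(z+bv,v),\qquad u^-(c)(z,v)=(z,v+zc).$$
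Let $w\in W$ be unimodular. Choose $p$ with $pw=1$ and define a point over
$(z,w)$ by
$$\sigma(z,w)=u^+((z-1)p)\,u^-(w)\,o.$$
It does not depend on $p$. Indeed, if also $p'w=1$, then the rows $p$ and
$p+\xi(p'-p)$ give the same point, by rigidity in $\xi$ over the generic ring
$\ZZ[z,w,p,p']/(pw-1,p'w-1)$. Thus $\sigma$ is natural in $R$. Rigidity in $\xi$
over the generic ring of $(z,w)$ also gives
\begin{equation}\label{sigmaL}
x_{rs}(\xi)\,\sigma(z,w)=\sigma(z,t_{rs}(\xi)w),\qquad r,s\neq1.
\end{equation}

A triple $(z,w,c)\in R\times W\times W$ will be called a \emph{loop} if both $w$
and $w+zc$ are unimodular. A loop determines an element $\lambda(z,w,c)\in K(R)$,
natural in $R$, by the equation
\begin{equation}\label{lambda}
u^-(c)\,\sigma(z,w)=\sigma(z,w+zc)\,\lambda(z,w,c).
\end{equation}
Let $N$ be the subgroup of $K(R)$ generated by all these elements.

\subsection{Loops account for the whole kernel}

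\begin{prop}\label{kerN}
If $\sr(R)\leq2l-1$, then the kernel of $K(R)\to\K_1(\rC_l,R)$ is contained in
$N$.
\end{prop}
\begin{proof}
Let $(z,v)\in V$ be unimodular. Call $c\in W$ \emph{admissible} for $(z,v)$ if
$v+zc$ is unimodular. Such a $c$ exists because $W$ has rank $2l-1$. Put
$$\tau(z,v)=u^-(-c)\,\sigma(z,v+zc)\,N\in\Omega(R)/N.$$
If $c'$ is also admissible, then \eqref{lambda} for the loop $(z,v+zc,c'-c)$
shows that $c'$ gives the same orbit. So $\tau$ is well defined. Since
$\sigma(1,c)=u^-(c)o$, we have $\tau(e)=oN$.

It suffices to prove that $\tau$ is $\St(2l,R)$-equivariant. Indeed, for
$g\in\Sp(2l-2,R)\cap\Ep(2l,R)$ Proposition~\ref{action}(2) then gives
$o[g]N=g\tau(e)=\tau(ge)=oN$, so that $[g]\in N$.

Equivariance under the elements $u^-(c)$ is immediate from the definition. For
$x_{rs}(\xi)$ with $r,s\neq1$ it follows from \eqref{sigmaL} and the relation
$x_{rs}(\xi)u^-(c)=u^-(t_{rs}(\xi)c)x_{rs}(\xi)$. It remains to treat
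$x_{1k}(d)=u^+(de_k^*)$. Fix $k\neq1$. All indices below are different from $1$.

Call a row $b\in W^*$ \emph{good} for $(z,v)$ if
$u^+(b)\tau(z,v)=\tau(z+bv,v)$. In that case $-b$ is good for $(z+bv,v)$. If, in
addition, $b'$ is good for $(z+bv,v)$, then $b+b'$ is good for $(z,v)$.

\smallskip\noindent\emph{Step 1: three kinds of good rows.} The row $b$ is good
for $(z,v)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $b=\xi(c_se_k^*-c_ke_s^*)$, where $c$ is admissible for $(z,v)$ and
$s\neq k$;
\item[(b)] $b_k=0$, and some $c\in Re_k$ is admissible for $(z,v)$;
\item[(c)] $b=\sum_{r\neq k}\xi_r(v_re_k^*-v_ke_r^*)$.
\end{enumerate}
In cases (a) and (b) we have $bc=0$, so $v+(z+bv)c=(1+cb)(v+zc)$ is unimodular.
The claim follows from the identity
$$u^+(b)\,u^-(-c)\,\sigma(z,v+zc)=u^-(-c)\,\sigma\bigl(z+bv,\,v+(z+bv)c\bigr).$$
Both sides lie over $(z+bv,v)$, and they agree for $b=0$. In case (a) the
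identity holds by rigidity in $\xi$ over the generic ring of $(z,v,c)$. In case
(b) it holds by rigidity in the $b_r$, $r\neq k$, over the generic ring of
$(z,v,c_k)$. In case (c) we have $bv=0$, and $u^+(b)$ fixes every point $go$
with $ge=(z,v)$, by rigidity over $\ZZ[G]$ in the $\xi_r$.

\smallskip\noindent\emph{Step 2: a normalization.} We must show that $de_k^*$ is
good for $(z,v)$. Put $z'=z+dv_k$. The column $(zz',v)$ is unimodular, so
$v+zz'c$ is unimodular for some $c\in W$. Write $c=c^0+\gamma e_k$ with
$c^0_k=0$. For every point $go$ with $ge=(z,v)$ we have
$$u^-(zc^0)\,x_{1k}(d)\,go=x_{1k}(d)\,u^-(z'c^0)\,go$$
by rigidity over $\ZZ[G]$ in $d$ and $c^0$, since both sides lie over
$(z',v+zz'c^0)$. We already know that $\tau$ commutes with $u^-$. Hence it is
enough to show that $de_k^*$ is good for $(z,v+zz'c^0)$. This replacement of $v$
changes neither $v_k$ nor $z'$. So we may assume that
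$$w=v+\gamma zz'e_k\quad\text{is unimodular.}$$

\smallskip\noindent\emph{Step 3: splitting the row.} Choose $p$ with $pw=1$ and
an index $s\neq k$. The vector $c'=\gamma z'e_k+w_ke_s$ is admissible for
$(z,v)$, because $v+zc'=t_{sk}(z)w$. The vector $\gamma ze_k$ is admissible for
$(z',v)$. Put
$$b^{(1)}=dp_k(w_ke_k^*-\gamma z'e_s^*),\qquad
b^{(2)}=\sum_{r\neq k}dp_r(v_re_k^*-v_ke_r^*),$$
and $b^{(3)}=de_k^*-b^{(1)}-b^{(2)}$. Since $w_r=v_r$ for $r\neq k$, the $k$-th
entry of $b^{(3)}$ is $d-d\,pw=0$.

By (a), applied to $c'$, and by (c), the row $b^{(1)}+b^{(2)}$ is good for
$(z,v)$. It takes this vector to $(z'-b^{(3)}v,v)$. By (b), the row $-b^{(3)}$
is good for $(z',v)$, so $b^{(3)}$ is good for $(z'-b^{(3)}v,v)$. Therefore the
sum $de_k^*$ is good for $(z,v)$.
\end{proof}

\subsection{Computation of the loops}\label{ssLoops}
Let $x\in V'$ and $a,a'\in R$ be such that $(aa',x)$ is unimodular. Then
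$(a'-a,\,x+af,\,f)$ is a loop. Denote its class by $\lambda(x;a,a')$. Part (1)
of the next lemma is a variant of the Mennicke--Newman lemma, cf.\ \cite{Ka}.

\begin{lemma}\label{MN}\strut
\begin{enumerate}
\item If $\sr(R)\leq 2l-1$, then every element $\lambda(z,w,c)$ has the form
$\lambda(x;a,a')$.
\item If $x$ is unimodular, then $\lambda(x;a,a')=1$.
\item If $\sr(R)\leq2l-2$, then $N=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(z,w,c)$ be a loop and put $w'=w+zc$. For distinct $r,s\neq1$ consider the
moves
\begin{enumerate}
\item[(M1)] $(w,c)\mapsto(t_{rs}(\xi)w,\ t_{rs}(\xi)c)$;
\item[(M2)] $(w,c)\mapsto(w,\ c+\xi w'_se_r)$;
\item[(M3)] $(w,c)\mapsto(w+\xi w_sw'_se_r,\ c)$.
\end{enumerate}
Each move multiplies each of $w$, $w'$ by a transvection, so it takes loops to
loops. Over the generic ring $B$ of the loop, the class of the new loop lies in
$K(B[\xi])$ and does not depend on $\xi$ by Theorem~\ref{hi}. Hence the moves
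preserve $\lambda$ over any ring.

(1) Write $w=x+af$, $w'=x'+a'f$ and $c=c^0+\gamma f$ with $x,x',c^0\in V'$. Then
$x'=x+zc^0$. Modulo the entries of $x$ and $c^0$ both $a$ and $a'$ are units, so
$(aa',x,c^0)$ is unimodular. The moves (M2) and (M3) with $s=-1$ allow us to add
arbitrary multiples of $aa'$ to the entries of $c^0$ and $x$, without changing
$a$ or $a'$. Since $\sr(R)\leq4l-4$, we can make $(x,c^0)$ unimodular. Then
$(x',c^0)$ is unimodular too.

The moves (M1) and (M2) with $r=-1$ keep $x'$ and $c^0$ fixed and add arbitrary
multiples of their entries to $\gamma$. So we can achieve $\gamma=1$. Finally,
the moves (M1) with $s=-1$ give $c=f$.

(2) Over the generic ring of the data $(x,a,a')$ with $x$ unimodular, the triple
$(a'-a,\,x+af,\,\xi f)$ is a loop. Its class is trivial at $\xi=0$, hence also
at $\xi=1$.

(3) The moves (M3) with $s=-1$ show that $\lambda(x;a,a')=\lambda(x+aa'c;a,a')$
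for every $c\in V'$. Since $V'$ has rank $2l-2$, we can make $x$ unimodular. Now
apply (1) and (2).
\end{proof}

\begin{lemma}\label{formula}
Over any ring, $\lambda(x;a,a')$ is the class of an element of
$\widetilde\Ep(2l-2,R)$.
\end{lemma}
\begin{proof}
Suppose first that $y\in V'$ and $\beta\in R$ satisfy $\fm yx+\beta a=1$. Put
$$g(z,a,\beta)=T\bigl(e,\,(z-1)y,\,(z-1)\beta\bigr)\;
T\bigl(f,\,(z-1)ay-x,\,-a\bigr).$$
The right factor sends $e$ to $e+x-(z-1)ay+af$, and the left factor sends this
vector to $ze+x+af$. We claim that
$$\sigma(z,x+af)=g(z,a,\beta)\,o.$$
For $z=1$ this reads $u^-(x+af)o=T(f,-x,-a)o$, which holds by rigidity over
$\ZZ$ in $x$ and $a$. The general case follows by rigidity in $z-1$ over the
generic ring $\ZZ[x,a,y,\beta]/(\fm yx+\beta a-1)$. Also, $u^-(\xi f)$ acts on
$\Omega(R)$ as left multiplication by $T(f,0,-\xi)$, by rigidity over $\ZZ[G]$
in $\xi$.

Now choose $y\in V'$ and $\gamma\in R$ with $\fm yx+\gamma aa'=1$. Put $z=a'-a$
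and $\delta=\fm xy=\gamma aa'-1$. By \eqref{lambda} we have
$\lambda(x;a,a')=[h]$, where
$$h=g(z,a',\gamma a)^{-1}\;T(f,0,-1)\;g(z,a,\gamma a').$$
This is a product of five Eichler transformations. Each of them has the form
$$1+\sum_{u,u'\in\{e,x,y,f\}}P_{u,u'}\,u\,\fm{u'}{\cdot},$$
where the $P_{u,u'}$ are integer polynomials in $a,a',\gamma$ which do not
depend on $R$, $x$ or $y$. The pairwise products of $e,x,y,f$ are such
polynomials as well, so $h$ has the same form. The terms involving $e$ or $f$ do
not contribute to the $V'$-block of $h$. Therefore this block equals $1+XAX^*$,
where $X=(x,y)$ and $A$ is a fixed $2\times2$ matrix over the polynomial ring
$R_0=\ZZ[a,a',\gamma]$.

Apply this to the ring $R_0$ itself, with $x=e_2$ and $y=\delta e_{-2}$. The
block is symplectic, so
$$1=\det(1+XAX^*)=\det(1+\delta A)=1+\delta(\tr A+\delta\det A).$$
As $R_0$ is a domain, $\tr A+\delta\det A=0$. Moreover, $e_2$ is unimodular, so
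$\rho(e_2,\delta e_{-2};A)$ lies in $\Ep(2l-2,R_0)$ by Lemma~\ref{MN}(2). Both
facts persist under the specialization $R_0\to R$. Thus $\lambda(x;a,a')$ is the
class of $\rho(x,y;A)\rho(e_2,\delta e_{-2};A)^{-1}$.
\end{proof}

\begin{lemma}\label{converse}
Over any ring, $\widetilde\Ep(2l-2,R)\subseteq\Ep(2l,R)$.
\end{lemma}
\begin{proof}
Let $B=\ZZ[x,y,A]/(\tr A+\delta\det A)$, where $x,y\in V'$ and $\delta=\fm xy$.
Up to sign, the partial derivatives of $\tr A+\delta\det A$ with respect to the
entries of $A$ are the entries of $1+\delta A$. This matrix has determinant $1$
over $B$, so $B$ is smooth over $\ZZ$. Each of the pairs
$$(x+\xi e,\ y),\qquad(x+e,\ (1-\xi)y+\xi\delta f),\qquad
((1-\xi)x+e,\ \delta f)$$
of vectors of $V$ has product $\delta$, so it defines an element
$\rho(\,\cdot\,,\cdot\,;A)$ of $\Sp(2l,B[\xi])$. Taken in succession, these
three paths join $(x,y)$ to $(e,\delta f)$. By Theorem~\ref{hi}, $\rho(x,y;A)$
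and $\rho(e,\delta f;A)$ have the same class in $\K_1(\rC_l,B)$. Hence, over any
ring $R$, the class of $\rho(x,y;A)$ in $\K_1(\rC_l,R)$ depends only on $\delta$
and $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (2)]
Part (1) follows from Proposition~\ref{kerN} and Lemma~\ref{MN}(3). In part (2),
the inclusion $\subseteq$ follows from Proposition~\ref{kerN},
Lemma~\ref{MN}(1) and Lemma~\ref{formula}. The opposite inclusion is
Lemma~\ref{converse}.
\end{proof}

\subsection{The types $\rD_l$ and $\rE_l$}
Put $n=l-1$, $\Psi=\Phi_l$ if $\Phi_l=\rD_l$, and put $n=l-2$, $\Psi=\Delta_1$
if $\Phi_l=\rE_l$. In both cases $n\geq3$ and $\Psi$ has type $\rD_{n+1}$. We
identify $\GG(\Psi,R)$ with $\Spin(2n+2,R)$ so that
$\alpha_j=\varepsilon_1-\varepsilon_2$. For $\rE_l$ we also arrange that
$\alpha_3=\varepsilon_n-\varepsilon_{n+1}$ and
$\alpha_2=\varepsilon_n+\varepsilon_{n+1}$. The groups
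$\GG(\Psi\cap\Delta_j,R)=\Spin(2n,R)$ and $\Rf(n,R)$ then correspond to the
basis vectors $e_{\pm2},\dots,e_{\pm(n+1)}$.

Let $\Psi_+$ and $\Psi_-$ be the two subsystems of type $\rA_n$, where
$\Psi_\pm$ has the simple roots
$$\varepsilon_1-\varepsilon_2,\ \dots,\ \varepsilon_{n-1}-\varepsilon_n,\
\varepsilon_n\mp\varepsilon_{n+1}.$$
The group $\E(\Psi_\pm,R)\cong\E(n+1,R)$ acts naturally on the span of
$e_1,\dots,e_n,e_{\pm(n+1)}$. Put
$$M_\pm=\{a\in\E(\Psi_\pm,R)\mid a(e_1)\in Re_1+\dots+Re_n\},\qquad
Q=\Rf(n,R)\cdot\EH.$$
Then $Q$ is a subgroup of $H$, and $Q\subseteq\E(\Phi_l,R)$ by
Lemma~\ref{refl}. The next lemma is an algebraic form of the classical
description of the clutching map of the tangent bundle of a sphere as a product
of two reflections.

\begin{lemma}\label{branches}
One has $M_+Q=M_-Q$.
\end{lemma}
\begin{proof}
Let $\nu=\nu_{n+1}$. Conjugation by $\nu$ interchanges $\E(\Psi_+,R)$ with
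$\E(\Psi_-,R)$ and acts as $-1$ on $e_1,\dots,e_n$. Hence $M_-=\nu M_+\nu$. It
suffices to show that $(\nu a\nu)^{-1}a\in Q$ for $a\in M_+$.

This element equals $\nu\mu$, where $\mu=a^{-1}\nu a$. Since $\nu$ is orthogonal
to $a(e_1)$, the vector $\mu$ is orthogonal to $e_1$. So $\mu=\mu'+\xi e_1$,
where $\mu'$ lies in the span of $e_{\pm2},\dots,e_{\pm(n+1)}$ and $q(\mu')=1$.
Therefore
$$\nu\mu=\nu\mu'\,(1+\xi\mu'e_1)=\nu\mu'\prod_r(1+\xi\mu'_re_re_1)
\in\Rf(n,R)\cdot U_{\Delta_j}.\qedhere$$
\end{proof}

\begin{prop}\label{DV}
If $\sr(R)\leq n$, then $\E(\Phi_l,R)=U\cdot U^-\cdot M_+\cdot Q$.
\end{prop}
\begin{proof}
Denote the right-hand side by $S$. By Lemma~\ref{branches} we also have
$S=U\,U^-M_-Q$.

Let $a\in\E(\Psi_\pm,R)$. Since $\sr(R)\leq n$, an upper unitriangular matrix
makes the first $n$ entries of the column $a(e_1)$ unimodular. A lower
unitriangular matrix then makes its last entry zero. Thus
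$$\E(\Psi_\pm,R)=(U\cap\E(\Psi_\pm,R))\cdot(U^-\cap\E(\Psi_\pm,R))\cdot M_\pm.$$
Together with \eqref{levi}, this gives for both signs
\begin{equation}\label{Spm}
S=U_{\Psi_\pm}\cdot U^-_{\Psi_\pm}\cdot\E(\Psi_\pm,R)\cdot Q.
\end{equation}
Hence $S$ is stable under left multiplication by $\E(\Psi_+,R)$ and by
$\E(\Psi_-,R)$.

The only simple root outside $\Psi_+\cup\Psi_-$ is $\alpha_1$ in the case
$\rE_l$. In this case put $\Theta=\{\pm\alpha_1\}$. The root $\alpha_1$ is
orthogonal to $\Psi_-$ and belongs to $\Delta_j$. So $\E(\Theta,R)$ commutes
with $M_-$ and lies in $Q$, whence $\E(\Theta,R)M_-Q=M_-Q$. Now \eqref{levi}
gives $S=U_\Theta\,U^-_\Theta\,M_-Q$, and this set is stable under left
multiplication by $\E(\Theta,R)$.

The root subgroups of the simple roots and of their negatives generate
$\E(\Phi_l,R)$. Since $1\in S\subseteq\E(\Phi_l,R)$, the proposition follows.
\end{proof}

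\begin{proof}[Proof of Theorem~\ref{main}, parts (3) and (4)]
In both parts the right-hand side is contained in the left-hand side, by
Lemma~\ref{refl} and Theorem~\ref{vdK}.

Let $g\in\GG(\Delta_j,R)\cap\E(\Phi_l,R)$. By Proposition~\ref{DV} and
\eqref{Spm} we can write $g=uu'ah$ with $u\in U_{\Psi_+}$,
$u'\in U^-_{\Psi_+}$, $a\in\E(\Psi_+,R)$ and $h\in Q$. Then $u'a\in H$.

Consider the Weyl module with highest weight $\varpi_j$. Its highest weight
vector $v^+$ is fixed by $H$. Let $V_+$ be the sum of the weight spaces with
weights in $\varpi_j+\ZZ\Psi_+$. This is the natural module of
$\GG(\Psi_+,R)=\SL(n+1,R)$. The element $u'$ changes a vector of $V_+$ only by
components of other weights. So the equality $u'av^+=v^+$ forces $av^+=v^+$,
that is,
$$a=\begin{pmatrix}1&*\\0&b\end{pmatrix}\in\theta(b)\,U_{\Delta_j},\qquad
b\in\SL(n,R)\cap\E(n+1,R).$$
In particular $a\in H$, and therefore $u'\in U^-\cap H\subseteq\EH$. Projecting
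from $H$ to $\GG(\Delta_j,R)$ and using the normality of $\E(\Delta_j,R)$, we get
$$g\in\theta(b)\cdot\Rf(n,R)\cdot\E(\Delta_j,R).$$

For $\rD_l$ it remains to note that $b\in\widetilde\E(n,R)$ by
Theorem~\ref{vdK}. For $\rE_l$ the group $\theta(\SL(n,R))$ corresponds to the
chain $\alpha_3,\dots,\alpha_{l-1}$. Inside $\Delta_l$ this chain extends to the
chain $\alpha_1,\alpha_3,\dots,\alpha_{l-1}$ of type $\rA_n$. Since
$b\in\E(n+1,R)$, it follows that $\theta(b)\in\E(\Delta_l,R)$.
\end{proof}

\section{Concluding remarks}

Classical facts of homotopy theory limit any further improvement of the bounds.

\begin{prop}\label{sharp}
Let $l\geq3$.
\begin{enumerate}
\item There is a ring of stable rank $2l-1$ for which the kernel of
$\K_1(\rC_{l-1},R)\to\K_1(\rC_l,R)$ is cyclic of order $(l-1)!$.
\item If $l\neq3,7$, there is a ring of stable rank $l$ for which the map
\eqref{kermap} for $\Phi_l=\rB_l$ is not surjective.
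\end{enumerate}
\end{prop}
\begin{proof}
Let $R_m$ be the ring of continuous real functions on the sphere $S^m$. Then
$\sr(R_m)=m+1$ by \cite{V71}. The subgroup $\E(\Phi,R_m)$ of $\GG(\Phi,R_m)$ is
path connected, and it is open because it contains the big cell. Hence
$\K_1(\Phi,R_m)=\pi_m(\GG(\Phi,\mathbb R))$. Put $n=l-1$.

(1) The group $\Sp(2n,\mathbb R)$ retracts onto the unitary group
$\mathrm U(n)$. By Bott's theorems $\pi_{2n}(\mathrm U(n))=\ZZ/n!$ and
$\pi_{2n}(\mathrm U(n+1))=0$, see \cite{Bo}. Take $R=R_{2n}$.

(2) Take $R=R_n$. The stabilization map becomes
$$\pi_n(\SO(n))\times\pi_n(\SO(n+1))\to\pi_n(\SO(n+1))\times\pi_n(\SO(n+2)).$$
Let $t\in\pi_n(\SO(n+1))$ be the clutching class of the tangent bundle of $S^l$.
Then $(0,t)$ lies in the kernel, and $t\neq0$ because $S^l$ is not
parallelizable. On the other hand, $\SO(n)\subset\SL(n,\mathbb R)$ is embedded
diagonally in $\SO(n)\times\SO(n+1)$. So an element of the image of
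$\K_1(\rA_{n-1},R)$ with zero first component is zero.
\end{proof}

We do not know whether the bound for $\rE_l$ is optimal, and we finish with two
questions.

\begin{problem}
Does Theorem~\ref{main}(4) remain true when $\sr(R)=l-1$?
\end{problem}

\begin{problem}
Does the action of Proposition~\ref{action} lift to the corresponding set of
cosets in the symplectic Steinberg group? Is the map
$\K_2(\rC_{l-1},R)\to\K_2(\rC_l,R)$ surjective when $\sr(R)\leq2l-2$?
\end{problem}

\end{document}
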